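# A short proof of Dolinka's theorem on endomorphism monoids of Fraïssé limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinka proved that, under free amalgamation and homomorphism extension hypotheses, the endomorphism monoid of a Fraïssé limit is strongly distorted, has Sierpiński rank at most 3, and has the Bergman property if it is not finitely generated. We give a one-page proof using a single chain of finitely generated substructures of the limit. The proof lowers the bound 3 to the optimal value 2, which answers a question of Dolinka.

## 1. Introduction

### Definitions

Let $\mathcal C$ be a Fraïssé class in a countable signature, and let $F$ be its limit. Thus $F$ is countable, the members of $\mathcal C$ are the isomorphic copies of its finitely generated substructures, and every isomorphism between such substructures extends to an automorphism of $F$. Let $\overline{\mathcal C}$ be the class of countable structures whose finitely generated substructures all lie in $\mathcal C$. We write $\langle A,x\rangle$ for the substructure generated by $A\cup\{x\}$. Maps are composed from right to left.

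Let $S$ be a semigroup.

* The *Sierpiński rank* of $S$ is the least $m$ such that every countable subset of $S$ lies in an $m$-generated subsemigroup.
* $S$ is *strongly distorted* if there are integers $m,\ell_0,\ell_1,\dots$ with the following property. For every sequence $(f_n)$ in $S$ there is a set of at most $m$ elements of $S$ over which each $f_n$ is a product of length at most $\ell_n$.
* $S$ has the *Bergman property* if, for every generating set $U$, word length with respect to $U$ is bounded on $S$.

The class $\mathcal C$ has the *one-point homomorphism extension property* (1PHEP) if the following holds.

> **(H)** If $A$, $A'$ and $C=\langle A,x\rangle$ lie in $\mathcal C$, then every surjective homomorphism $A\to A'$ extends to a homomorphism $C\to C'$ for some extension $C'\in\mathcal C$ of $A'$.

### Previous results

**Theorem** (Dolinka [2, Theorem 4.2]). *Suppose that:*

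1. *$\mathcal C$ satisfies* (H);
2. *for all embeddings $A\to C$ and $A\to D$ with $A\in\mathcal C$ and $C,D\in\overline{\mathcal C}$, the pushout with respect to homomorphisms exists and lies in $\overline{\mathcal C}$, and its two canonical maps are embeddings;*
3. *the coproduct of countably infinitely many copies of $F$ exists and lies in $\overline{\mathcal C}$.*

*Then $\operatorname{End}(F)$ is strongly distorted and has Sierpiński rank at most $3$. If it is not finitely generated, it has the Bergman property.*

This generalises Péresse's result for the random graph [9]. Dolinka's proof builds a new structure around the coproduct as a doubly indexed tower of pushouts of infinite structures, enumerating all one-point extension types at each level. It identifies the result with $F$ by Fraïssé's characterisation of the limit, and extends homomorphisms through the tower by a nested induction. It ends with a three-generator argument of Mitchell and Péresse and a lemma of Maltcev, Mitchell and Ruškuc [7, Lemma 2.4].

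Kubiś and Mašulović [6] later gave a functorial treatment under different hypotheses. They also rebuild the limit, by iterating a Katětov functor, and they obtain Sierpiński rank at most 5. In a more general categorical setting, Kubiś [5, Section 2] proved a related extension lemma for one prescribed homomorphism, using an infinite triangular array of amalgams.

Dolinka asked whether the rank is 2 or 3 for the random graph and for his other examples [2, Problem 4.8].

### What is new

We need only the following weak forms of hypotheses 2 and 3.

> **(A)** For all embeddings $u:A\to C$ and $v:A\to D$ between members of $\mathcal C$, there are $P\in\mathcal C$ and embeddings $i:C\to P$, $j:D\to P$ with $iu=jv$ and with the following property. Whenever homomorphisms $\alpha:C\to F$ and $\beta:D\to F$ satisfy $\alpha u=\beta v$, some homomorphism $\gamma:P\to F$ satisfies $\gamma i=\alpha$ and $\gamma j=\beta$.

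> **(C)** There are $B\in\overline{\mathcal C}$ and homomorphisms $\iota_0,\iota_1,\dots:F\to B$ such that, for every sequence $(h_n)$ in $\operatorname{End}(F)$, some homomorphism $\varphi:B\to F$ satisfies $\varphi\iota_n=h_n$ for all $n$.

Hypothesis 2 gives (A): take for $P$ the substructure of the pushout generated by the images of $C$ and $D$. Hypothesis 3 gives (C): take for $B$ the coproduct. The next result therefore contains Dolinka's theorem.

**Theorem 1.** *Assume* (H), (A) *and* (C). *There is $a\in\operatorname{End}(F)$ such that, for every sequence $f_0,f_1,\dots$ in $\operatorname{End}(F)$, some $b\in\operatorname{End}(F)$ satisfies*
$$f_n=b\,(ba)^{n+1}a\qquad\text{for all } n\ge 0. \tag{1}$$
*Consequently $\operatorname{End}(F)$ is strongly distorted, has Sierpiński rank at most $2$, and has the Bergman property.*

The main simplification is that we never construct a Fraïssé limit. We work inside the given $F$ and exhaust it by one chain of finitely generated substructures, forming one amalgam at each step. This removes the tower (or array), the enumeration of extension types, the pushouts of infinite structures, and the identification of the result with $F$. The improvement from three generators to two costs nothing, because the shift in the Mitchell–Péresse argument can be encoded as one more term of the sequence.

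Section 2 is the whole proof. It uses only the definitions above.

## 2. The proof

We start with two standard observations. Let $A$ be a finitely generated substructure of $F$.

**(E1)** *Every extension $C\in\mathcal C$ of $A$ embeds in $F$ by a map fixing $A$ pointwise.*

Indeed, take any embedding $k:C\to F$, extend $k|_A$ to an automorphism $\theta$ of $F$, and use $\theta^{-1}k$.

**(E2)** *For $x\in F$, every homomorphism $g:A\to F$ extends to a homomorphism $\langle A,x\rangle\to F$.*

Indeed, (H) extends $g$ to a homomorphism from $\langle A,x\rangle$ into an extension $C'\in\mathcal C$ of $g(A)$. By (E1) we may take $C'$ inside $F$.

Write $C*_AD$ for any structure $P$ supplied by (A).

**Lemma 2.** *For every $B\in\overline{\mathcal C}$ there is an embedding $e:B\to F$ such that every homomorphism $\varphi:B\to F$ equals $ge$ for some $g\in\operatorname{End}(F)$.*

*Proof.* Enumerate $F=\{x_0,x_1,\dots\}$, and write $B$ as the union of a chain $B_0\subseteq B_1\subseteq\cdots$ of finitely generated substructures. We define finitely generated substructures $P_0\subseteq P_1\subseteq\cdots$ of $F$ and embeddings $e_n:B_n\to P_n$.

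Let $e_0$ be any embedding of $B_0$ in $F$, and let $P_0$ be its image. Given $P_n$ and $e_n$, apply (A) to $e_n:B_n\to\langle P_n,x_n\rangle$ and the inclusion $B_n\to B_{n+1}$, and put
$$P_{n+1}=\langle P_n,x_n\rangle *_{B_n}B_{n+1}. \tag{2}$$
By (E1) we may take $P_{n+1}$ inside $F$, with the first factor embedded by inclusion. Let $e_{n+1}$ be the embedding of the second factor; it extends $e_n$. Then $e=\bigcup_n e_n$ is an embedding of $B$ in $F$. Also $\bigcup_nP_n=F$, since $x_n\in P_{n+1}$.

Now let $\varphi:B\to F$ be a homomorphism. We define homomorphisms $g_n:P_n\to F$ with $g_ne_n=\varphi|_{B_n}$, starting from $g_0=\varphi e_0^{-1}$. Given $g_n$, extend it to $\langle P_n,x_n\rangle$ by (E2). This extension and $\varphi|_{B_{n+1}}$ are homomorphisms on the two factors of (2), and they agree over $B_n$. So (A) gives a homomorphism $g_{n+1}:P_{n+1}\to F$ that extends $g_n$ and satisfies $g_{n+1}e_{n+1}=\varphi|_{B_{n+1}}$. Then $g=\bigcup_ng_n$ is an endomorphism of $F$ with $ge=\varphi$. ∎

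*Proof of Theorem 1.* Put $M=\operatorname{End}(F)$. Take $B$ and the maps $\iota_n$ from (C), take $e$ from Lemma 2, and put $t_n=e\iota_n\in M$. By (C) and Lemma 2,
$$\text{for every sequence }(h_n)\text{ in }M\text{ there is }g\in M\text{ with }gt_n=h_n\text{ for all }n. \tag{3}$$

Put $a=t_0$. Apply (3) twice, to choose first $s\in M$ and then $b\in M$ with
$$st_n=t_{n+1},\qquad\qquad bt_0=s,\quad bt_{n+1}=f_n\qquad(n\ge0).$$
Then $ba=s$, so
$$b(ba)^{n+1}a=bs^{n+1}t_0=bt_{n+1}=f_n.$$
This proves (1). The word in (1) has length $2n+4$, so $M$ is strongly distorted and has Sierpiński rank at most 2.

Finally, let $U$ generate $M$, and let $|f|$ denote word length with respect to $U$. If this length is unbounded, choose $f_n$ with $|f_n|>n(2n+4)$ for every $n$, and take $b$ as in (1). For $n=\max(|a|,|b|)$, equation (1) gives $|f_n|\le n(2n+4)$, a contradiction. ∎

## 3. The bound is sharp

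**Corollary 3.** *Assume* (H), (A) *and* (C). *If $M=\operatorname{End}(F)$ has more than one element, then it is uncountable and its Sierpiński rank is exactly $2$.*

*Proof.* By (3), $M$ maps onto the set of all sequences in $M$, so it is uncountable.

If the rank were 1, any two elements would be powers of a common element, so $M$ would be commutative. By (3), choose $g$ with $gt_0=gt_1=\mathrm{id}_F$. Then
$$t_0=t_0(gt_1)=(gt_0)t_1=t_1.$$
This contradicts (3) for any sequence with $h_0\ne h_1$. ∎

For the random graph $R$, the hypotheses are immediate. For (H), add to $A'$ a vertex adjacent to all its vertices, and send the new vertex of $C$ to it. For (A), glue the two graphs along $A$ and add no edges. For (C), take a disjoint union of copies of $R$. Hence **$\operatorname{End}(R)$ has Sierpiński rank exactly 2**.

Corollary 3 applies equally to the other examples of [2, Corollary 4.4], since they satisfy Dolinka's hypotheses. These are the generic poset, the universal ultrahomogeneous semilattice and distributive lattice, the countable atomless Boolean algebra, and the $\aleph_0$-dimensional vector space over a countable field. This answers [2, Problem 4.8]. Some individual cases were already known, for example vector spaces (see [8, Theorem 1]). I know of no earlier proof of the bound 2 for the random graph or in the generality of Theorem 1.

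## 4. Sources of the ideas

Under his stronger hypotheses, the statement of Lemma 2 is due to Dolinka [2, Proposition 2.5 and Theorem 4.1]. For the random graph it is due to Péresse [9, Lemma 3.10.3]. Observation (E2) is the inductive step in [2, Proposition 3.8].

Amalgamating finitely generated pieces into a given limit is the standard way to prove universality, and it is also the approach of Kubiś's lemma [5]. Recursion (2) replaces his array by one chain that serves all homomorphisms at once. A chain of pushouts is used for a different purpose in [3, Lemma 1.2].

Recovering a sequence from shifted copies of a structure goes back to the work of Sierpiński [10] and Banach [1] on self-maps of a set. Its coproduct form is due to Mitchell and Péresse [2, Theorem 2.2]. The last paragraph of the proof of Theorem 1 is the usual diagonal argument; compare [7, Lemma 2.4]. In the language of [4], equation (1) gives a two-letter *universal sequence* for $\operatorname{End}(F)$, and it is noted there that such a sequence implies the Bergman property.

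## References

Numbered statements in [2] and [3] refer to the arXiv versions. Those in [7] and [9] are as cited in [2].

1. S. Banach, *Sur un théorème de M. Sierpiński*, Fund. Math. 25 (1935), 5–6.
2. I. Dolinka, *The Bergman property for endomorphism monoids of some Fraïssé limits*, arXiv:1009.2106.
3. I. Dolinka and D. Mašulović, *A universality result for endomorphism monoids of some ultrahomogeneous structures*, arXiv:1009.2892.
4. J. Hyde, J. Jonušas, J. D. Mitchell and Y. H. Péresse, *Sets of universal sequences for the symmetric group and analogous semigroups*, arXiv:1803.01377.
5. W. Kubiś, *Injective objects and retracts of Fraïssé limits*, arXiv:1107.4620.
6. W. Kubiś and D. Mašulović, *Katětov functors*, arXiv:1412.1850.
7. V. Maltcev, J. D. Mitchell and N. Ruškuc, *The Bergman property for semigroups*, J. London Math. Soc. (2) 80 (2009), 212–232.
8. Z. Mesyan, *Endomorphism rings generated using small numbers of elements*, arXiv:math/0508637.
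9. Y. Péresse, *Generating uncountable transformation semigroups*, PhD thesis, University of St Andrews, 2009.
10. W. Sierpiński, *Sur les suites infinies de fonctions définies dans les ensembles quelconques*, Fund. Math. 24 (1935), 209–212.
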